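\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{harris}{Harris' theorem}

\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Short Proof of Geometric Ergodicity for Data Augmentation in
  Bayesian Multivariate Linear Regression with Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Scale mixtures of normal densities are widely used as error models
  in robust multivariate regression.  Under the usual improper prior,
  the posterior can be sampled with a data augmentation (DA)
  algorithm.  Hobert, Jung, Khare and Qin proved that this posterior
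  is proper, and that the DA Markov chain is geometrically ergodic, if
  the mixing density satisfies a moment condition and is zero, faster
  than polynomial, or polynomial of high enough power near the origin.
  Most of their proof is spent comparing ratios of Laplace transforms
  of different mixing densities.  This paper replaces those
  comparisons with a single integration by parts, which handles all
  three classes at once.  The matrix calculation that they quote from
  earlier work is replaced by the fact that a leverage cannot exceed
  one.  The shorter proof also requires a smaller power in the
  polynomial case, so the original condition on that power is not
  necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that responses $y_1,\dots,y_n \in \R^d$ are observed under the
regression model
\[
Y_i = \beta^T x_i + \Sigma^{\frac12} \varepsilon_i \;, \qquad
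i=1,\dots,n \;.
\]
The covariates $x_i \in \R^p$ are known, and the parameter $\theta =
(\beta,\Sigma)$ ranges over $\X = \R^{p \times d} \times {\cal S}_d$,
with ${\cal S}_d$ the set of positive definite $d \times d$ matrices.
The errors are independent, and each is distributed as $W/\sqrt{U}$,
where $W \sim \mathrm{N}_d(0,I)$ and $U$ is an independent variable on
$\R_+ = (0,\infty)$.  The density $h: \R_+ \to [0,\infty)$ of $U$ is
called the \textit{mixing density}.  Put
\[
g(u) = u^{\frac d2} \, h(u) \qquad \mbox{and} \qquad r_i(\theta) =
(y_i - \beta^T x_i)^T \Sigma^{-1} (y_i - \beta^T x_i) \;.
\]
We use the improper prior density $|\Sigma|^{-a}$, which is the
independence Jeffreys prior when $a = (d+1)/2$.  Up to a constant, the
product of the likelihood and the prior is
\begin{equation}
  \label{eq:post}
  \pi(\theta) = |\Sigma|^{-\frac{n+2a}{2}} \prod_{i=1}^n \int_0^\infty
  e^{-\frac{r_i(\theta) u}{2}} \, g(u) \, du \;,
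\end{equation}
and the posterior is called \textit{proper} if $\pi$ is integrable
over $\X$.

Write $X$ and $y$ for the matrices with rows $x_i^T$ and $y_i^T$.  The
standing assumptions are those of \citet{hjkq}, hereafter HJKQ:
\begin{enumerate}
\item[($N1$)] the matrix $(X:y)$ has rank $p+d$;
\item[($N2$)] $n > p+2d-2a$;
\item[(${\cal M}$)] $\int_0^\infty g(u) \, du < \infty$.
\end{enumerate}
It is convenient to set
\[
\tau = n-p+2a-d-1 \;,
\]
so that ($N2$) reads $\tau > d-1$.

The standard sampler for this posterior is a data augmentation (DA)
algorithm \citep{liu}, which alternates between $\theta$ and a vector
of weights $z \in \R_+^n$.  The weights are drawn from the densities
\[
\psi(u;s) = b(s) \, e^{-\frac{su}{2}} \, g(u) \;, \qquad s \ge 0 \;,
\]
in which $b(s)$ makes the integral over $u \in \R_+$ equal to one.
Given $z$, let $Q^{-1} = \mathrm{diag}(z_1,\dots,z_n)$ and form the
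weighted least squares quantities
\[
\Omega = (X^T Q^{-1} X)^{-1} \;, \quad \mu = \Omega X^T Q^{-1} y \;,
\quad R = y - X\mu \;, \quad S = R^T Q^{-1} R \;.
\]
(Equivalently, $S = y^T Q^{-1} y - \mu^T \Omega^{-1} \mu$.)  The DA
Markov chain, $\Phi = \{\theta_m\}_{m=0}^\infty$, moves as follows.
Our conventions for the two matrix distributions are recorded in the
Appendix.

\medskip \hrule \medskip
\noindent Transition from $\theta_m$ to $\theta_{m+1} =
(\beta_{m+1},\Sigma_{m+1})$:
\begin{enumerate}
\item Generate independent weights $z_i \sim \psi(\cdot \, ;
  r_i(\theta_m))$, $i=1,\dots,n$.
\item Generate $\Sigma_{m+1} \sim \mathrm{IW}_d(\tau,S^{-1})$.
\item Generate $\beta_{m+1} \sim
  \mathrm{N}_{p,d}(\mu,\Omega,\Sigma_{m+1})$.
\end{enumerate}
\hrule \medskip

HJKQ distinguish three kinds of mixing density.  One that vanishes on
some interval $(0,\eta)$ is \textit{zero near the origin}.  One for
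which $h(u)/u^c$ has a finite positive limit as $u \to 0$, where
$c>-1$, is \textit{polynomial near the origin} with power $c$.  One
that is positive near 0 is \textit{faster than polynomial near the
  origin} if, for each $c>0$, the function $h(u)/u^c$ is strictly
increasing on some interval $(0,\eta_c)$.  We prove the following.

\begin{theorem}
  \label{thm:main}
  Suppose that $(N1)$, $(N2)$ and $({\cal M})$ hold.  The posterior is
  proper and $\Phi$ is geometrically ergodic in each of these cases:
  \begin{enumerate}
  \item[\textup{I.}] $h$ is zero near the origin;
  \item[\textup{II.}] $h$ is polynomial near the origin with power $c
    > \frac12 \max\{\tau-d,0\}$;
  \item[\textup{III.}] $h$ is faster than polynomial near the origin.
  \end{enumerate}
\end{theorem}

Theorem 1 of HJKQ is the same statement with $c > \tau/2$ in Case II.
Because $\tau>0$, their requirement is strictly stronger than ours.
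Thus Theorem~\ref{thm:main} contains their result, and it gives a
negative answer to their question of whether $c > \tau/2$ is
necessary.  Our main purpose, however, is to simplify the proof.

Using a matrix calculation from \citet{rh}, HJKQ reduce their theorem
to a bound of the form
\begin{equation}
  \label{eq:key}
  \int_0^\infty \frac1u \, \psi(u;s) \, du \le \lambda s + L \qquad
  \mbox{for all } s \ge 0 \;,
\end{equation}
with a sufficiently small slope $\lambda$.  The bulk of their work is
the proof of this bound.  They attach an optimal slope to each mixing
density, and show by estimates for large $s$ that it is the same for
any two densities that are asymptotically proportional at 0.  They
then prove a monotonicity property of the optimal slope by truncation
and stochastic ordering, and finally compare a transform of $h$ with
gamma and power densities.

None of these steps is needed.  In all three cases, it is immediate
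from the definition that
\begin{equation}
  \label{eq:local}
  \int_0^u \frac{g(v)}{v} \, dv \le 2 \lambda \, g(u) \qquad \mbox{for
    all } u \in (0,\delta] \;,
\end{equation}
for suitable $\lambda$ and $\delta$, and one integration by parts
turns \eqref{eq:local} into \eqref{eq:key}, with the same $\lambda$
and for all $s$ at once.  This is the new step.  In addition, we
replace the quoted matrix calculation by a short leverage bound, which
is the source of the improvement in Case II.  The drift function, the
minorization, the reduction to \eqref{eq:key}, and the idea of
deducing propriety from convergence are all taken from HJKQ.  The only
outside results that we use are Harris' theorem, in the role that
Theorem 12 of \citet{ros} plays for HJKQ, and the textbook facts in
the Appendix.  The tools themselves are classical.  Inequalities like
\eqref{eq:local} are known in approximation theory as Zygmund
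conditions \citep[see][]{bs}, and integration by parts against an
exponential tilt underlies the Stein-type identities of \citet{hud}.

Several other papers are closely related.  \citet{rh} treated
Student's $t$ errors under the independence Jeffreys prior, and
\citet{lqj} extended the theorem of HJKQ to incomplete data, with the
same threshold when nothing is missing.  \citet{qh} gave moment
conditions for propriety, and proved that the DA operator is
trace-class under a condition that also compares $g$ with an integral
of itself.  Their method covers Case I and much of Case III, but they
show that it misses the polynomial densities and some that are faster
than polynomial.  In work on mixed models, \citet{dh} found the growth
rate of the left side of \eqref{eq:key}, with $d=1$, for mixing
distributions that vanish near 0, are regularly varying there, or are
generalized inverse Gaussian.  \citet{ham} needs no condition at the
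origin, but his argument relies on a proper prior.  We know of no
earlier proof that covers all three classes without the comparison
arguments of HJKQ.

Section~\ref{sec:DA} identifies the transition density of $\Phi$ and
an invariant measure.  In Section~\ref{sec:d_m} we show that
\eqref{eq:local} implies propriety and geometric ergodicity, and in
Section~\ref{sec:proof} we check \eqref{eq:local} in the three cases.
Section~\ref{sec:ex} gives examples and a consequence for finite
mixtures.

\section{The latent weights and the DA Markov chain}
\label{sec:DA}

The function \eqref{eq:post} is positive and, by $({\cal M})$, finite.
It is the $\theta$-marginal of the possibly improper density
\[
\pi(\theta,z) = |\Sigma|^{-\frac{n+2a}{2}} \exp \Big\{ -\frac12
\sum_{i=1}^n z_i \, r_i(\theta) \Big\} \prod_{i=1}^n g(z_i) \;.
\]
Clearly $\pi(\theta,z) = \pi(\theta) \, \pi(z|\theta)$, where
$\pi(z|\theta) = \prod_{i=1}^n \psi(z_i;r_i(\theta))$ is the density
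sampled in step 1.

By ($N1$), both $X$ and $R$ have full column rank, so $\Omega$ and $S$
are positive definite.  The normal equations $X^T Q^{-1} R = 0$ give
\[
\sum_{i=1}^n z_i \, r_i(\theta) = \tr \big\{ \Sigma^{-1} S \big\} +
\tr \big\{ \Sigma^{-1} (\beta-\mu)^T \Omega^{-1} (\beta-\mu) \big\}
\;.
\]
Since $n+2a = (\tau+d+1)+p$ and $\tau>d-1$, comparison with the
Appendix shows that $\pi(\theta,z) = \pi(z) \, \pi(\theta|z)$, where
$\pi(z) = \int_\X \pi(\theta,z) \, d\theta < \infty$ and
$\pi(\theta|z)$ is the density sampled in steps 2 and 3.  The
transition kernel $P$ of $\Phi$ has density
\[
k(\theta'|\theta) = \int_{\R_+^n} \pi(\theta'|z) \, \pi(z|\theta) \,
dz \;,
\]
and Tonelli's theorem yields $\int k(\theta'|\theta) \, \pi(\theta) \,
d\theta = \int \pi(\theta'|z) \, \pi(z) \, dz = \pi(\theta')$.  Hence
the $\sigma$-finite measure $\Pi(d\theta) = \pi(\theta) \, d\theta$ is
invariant for $P$, whether or not it is finite.

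\section{Drift and minorization for $\Phi$}
\label{sec:d_m}

When the posterior is proper, $\Phi$ is called \textit{geometrically
  ergodic} if the total variation distance between $P^m(\theta,\cdot)$
and $\Pi/\Pi(\X)$ is at most $M(\theta) \rho^m$ for every $\theta \in
\X$ and $m \ge 1$, where $M$ is a finite function and $\rho \in
[0,1)$.  We use the following standard result, in the form given by
\citet[Theorem 1.2]{hm}.  It does not presuppose irreducibility or the
existence of a stationary distribution.

\begin{harris}
  Let $P$ be a Markov kernel on a measurable space $\X$, and let $V:
  \X \to [0,\infty)$ be measurable.  Suppose that $PV \le \gamma V +
  K$ for some $\gamma \in (0,1)$ and $K \ge 0$.  Suppose also that,
  for some $l > 2K/(1-\gamma)$, there are $\epsilon \in (0,1)$ and a
  probability measure $\xi$ such that $P(\theta,\cdot) \ge \epsilon \,
  \xi(\cdot)$ whenever $V(\theta) \le l$.  Then $P$ has a unique
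  invariant probability measure $\Pi_\infty$, and there are $C<\infty$
  and $\rho \in (0,1)$ such that
  \[
  \| P^m(\theta,\cdot) - \Pi_\infty \|_{\mathrm{TV}} \le C \big( 1 +
  V(\theta) \big) \rho^m \qquad \mbox{for all } \theta \in \X, \; m
  \ge 1 \;.
  \]
\end{harris}

The next lemma takes the place of the comparison arguments of HJKQ.

\begin{lemma}
  \label{lem:parts}
  If \eqref{eq:local} holds for some $\lambda,\delta>0$, then
  \eqref{eq:key} holds with the same $\lambda$ and some $L \in \R_+$.
\end{lemma}

\begin{proof}
  For $0 \le u \le \delta$, let
  \[
  F(u) = \int_0^u \Big( \frac1v - L \Big) g(v) \, dv \;,
  \]
  where $L \ge 1/\delta$ is so large that $F(\delta) \le 0$.  Such an
  $L$ exists because $\int_0^\delta v^{-1} g(v) \, dv$ is finite by
  \eqref{eq:local}, and is zero if $\int_0^\delta g(v) \, dv$ is zero.
  The function $F$ is absolutely continuous, $F(0)=0$, and $F \le
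  2\lambda g$ on $(0,\delta]$.  Since $1/u - L \le 0$ for $u \ge
  \delta$, we have, for every $s \ge 0$,
  \begin{align*}
    \int_0^\infty \Big( \frac1u - L \Big) e^{-\frac{su}{2}} g(u) \, du
    & \le \int_0^\delta e^{-\frac{su}{2}} F'(u) \, du \\
    & = e^{-\frac{s\delta}{2}} F(\delta) + \frac s2 \int_0^\delta
    e^{-\frac{su}{2}} F(u) \, du \le \lambda s \int_0^\infty
    e^{-\frac{su}{2}} g(u) \, du \;.
  \end{align*}
  Multiplying by $b(s)$ gives \eqref{eq:key}.
\end{proof}

\begin{proposition}
  \label{prop:main}
  Let $\kappa = \max\{\tau,d\}$.  If \eqref{eq:local} holds for some
  $\delta>0$ and some $\lambda \in (0,1/\kappa)$, then the posterior
  is proper and $\Phi$ is geometrically ergodic.
\end{proposition}

\begin{proof}
  We apply Harris' theorem with $V(\theta) = \sum_{i=1}^n
  r_i(\theta)$.

  \medskip \noindent \textbf{Part I: Minorization}.  Let $l>0$ be
  arbitrary.  The function $b$ is strictly increasing, so for $0 \le s
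  \le l$,
  \[
  \psi(u;s) \ge b(0) \, e^{-\frac{lu}{2}} g(u) = \frac{b(0)}{b(l)} \,
  \psi(u;l) \;.
  \]
  If $V(\theta) \le l$, then every $r_i(\theta)$ is at most $l$, and
  therefore
  \[
  k(\theta'|\theta) \ge \Big[ \frac{b(0)}{b(l)} \Big]^n \int_{\R_+^n}
  \pi(\theta'|z) \prod_{i=1}^n \psi(z_i;l) \, dz \;.
  \]
  The integral is a probability density in $\theta'$ that does not
  depend on $\theta$, as required.

  \medskip \noindent \textbf{Part II: Drift}.  Fix $z$, let $e_i^T$ be
  the $i$th row of $R$, and let $(\beta,\Sigma) \sim \pi(\cdot|z)$.
  Given $\Sigma$, the vector $y_i - \beta^T x_i$ has mean $e_i$ and
  covariance matrix $(x_i^T \Omega x_i) \Sigma$.  Also,
  $\E[\Sigma^{-1}|z] = \tau S^{-1}$.  Thus
  \[
  \E[r_i|z] = d \, x_i^T \Omega x_i + \tau \, e_i^T S^{-1} e_i \;.
  \]
  By the normal equations and the definitions of $\Omega$ and $S$, the
  matrix $Q^{-\frac12} \big( X \Omega^{\frac12} : R S^{-\frac12}
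  \big)$ has orthonormal columns.  The squared length of its $i$th row
  (a leverage) is therefore at most one:
  \[
  z_i \big( x_i^T \Omega x_i + e_i^T S^{-1} e_i \big) \le 1 \;.
  \]
  Hence $\E[r_i|z] \le \kappa/z_i$.  Averaging over $z \sim
  \pi(\cdot|\theta)$ and using Lemma~\ref{lem:parts}, we obtain
  \[
  PV(\theta) \le \kappa \sum_{i=1}^n \int_0^\infty \frac1u \, \psi
  \big( u;r_i(\theta) \big) \, du \le \kappa \lambda \, V(\theta) + n
  \kappa L \;.
  \]
  Since $\kappa\lambda<1$ and Part I holds for every $l$, Harris'
  theorem applies.

  \medskip \noindent \textbf{Part III: Propriety}.  It remains to
  identify $\Pi_\infty$.  As $\Pi$ is $\sigma$-finite, there is a set
  $A$ with $\Pi(A)<\infty$ and $\Pi_\infty(A)>0$.  We know that
  $P^m(\theta,A) \to \Pi_\infty(A)$ for every $\theta$, so Fatou's
  lemma and the invariance of $\Pi$ give
  \[
  \Pi_\infty(A) \, \Pi(\X) \le \liminf_{m \to \infty} \int_\X
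  P^m(\theta,A) \, \Pi(d\theta) = \Pi(A) < \infty \;.
  \]
  So the posterior is proper, and $\Pi_\infty = \Pi/\Pi(\X)$ by
  uniqueness.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By Proposition~\ref{prop:main}, we need only verify \eqref{eq:local}
with some $\lambda \in (0,1/\kappa)$.

\medskip \noindent \textbf{Case I: Zero near the origin}.  For small
$\delta$, both sides of \eqref{eq:local} vanish, whatever the value of
$\lambda$.

\medskip \noindent \textbf{Case II: Polynomial near the origin}.  The
hypothesis on $c$ says that $2c+d>\kappa$.  As $u \to 0$, we have
$g(u) \sim B u^{c+d/2}$ for some $B>0$, and so
\[
\int_0^u \frac{g(v)}{v} \, dv \sim \frac{B u^{c+d/2}}{c+d/2} \sim
\frac{2 g(u)}{2c+d} \;.
\]
Any $\lambda$ strictly between $1/(2c+d)$ and $1/\kappa$ therefore
satisfies \eqref{eq:local} for small $\delta$.

\medskip \noindent \textbf{Case III: Faster than polynomial near the
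  origin}.  Choose $c>0$ with $2c+d>\kappa$.  For $0<v \le u<\eta_c$,
we have $g(v) \le (v/u)^{c+d/2} g(u)$, and so
\[
\int_0^u \frac{g(v)}{v} \, dv \le \frac{2 g(u)}{2c+d} \;.
\]
This is \eqref{eq:local} with $\lambda = 1/(2c+d)$ and $\delta =
\eta_c/2$, and Theorem~\ref{thm:main} is proved. \qed

\section{Examples and finite mixtures of mixing densities}
\label{sec:ex}

A gamma, beta or Weibull mixing density with (first) shape parameter
$\alpha$ satisfies $({\cal M})$ and is polynomial near the origin with
power $\alpha-1$.  Theorem~\ref{thm:main} applies to it when $\alpha >
1 + \frac12 \max\{\tau-d,0\}$.  For instance, Student's $t$ errors
with $\nu$ degrees of freedom correspond to a gamma density with
$\alpha=\nu/2$.  Under the independence Jeffreys prior, $\tau = n-p
\ge d$, so the condition is $\nu > n-p-d+2$, whereas \citet{rh} and
HJKQ require $\nu > n-p+2$.  Like theirs, our threshold grows with
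$n$, and we do not claim that it is sharp.

HJKQ give a separate argument for finite mixtures of densities from
Cases I and III.  Here that result follows from the linearity of
\eqref{eq:local} in $h$.

\begin{corollary}
  Let $h$ be a convex combination of finitely many mixing densities,
  each of which satisfies the hypotheses of Theorem~\ref{thm:main}.
  Then the conclusions of that theorem hold for $h$.
\end{corollary}

\begin{proof}
  By Section~\ref{sec:proof}, the $j$th component satisfies
  \eqref{eq:local} with some $\lambda_j<1/\kappa$ and $\delta_j>0$.
  So $h$ satisfies $({\cal M})$, and it satisfies \eqref{eq:local}
  with $\lambda = \max_j \lambda_j$ and $\delta = \min_j \delta_j$.
  Now apply Proposition~\ref{prop:main}.
\end{proof}

\section*{Appendix: The Two Matrix Distributions}

\begin{description}
\item[Matrix normal.] For positive definite $\Omega$ and $\Sigma$, the
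  $\mathrm{N}_{p,d}(\mu,\Omega,\Sigma)$ density at $\beta \in \R^{p
    \times d}$ is
  \[
  (2\pi)^{-\frac{pd}{2}} |\Omega|^{-\frac d2} |\Sigma|^{-\frac p2}
  \exp \Big[ -\frac12 \tr \big\{ \Sigma^{-1} (\beta-\mu)^T \Omega^{-1}
  (\beta-\mu) \big\} \Big] \;.
  \]
  Under this law, $\beta^T x \sim \mathrm{N}_d \big( \mu^T x, (x^T
  \Omega x) \Sigma \big)$ for each $x \in \R^p$.

\item[Inverse Wishart.] For real $\tau>d-1$ and positive definite $S$,
  the $\mathrm{IW}_d(\tau,S^{-1})$ density at $\Sigma \in {\cal S}_d$
  is
  \[
  C_{\tau,d} \, |S|^{\frac\tau2} |\Sigma|^{-\frac{\tau+d+1}{2}} \exp
  \Big[ -\frac12 \tr \big\{ \Sigma^{-1} S \big\} \Big] \;,
  \]
  where $C_{\tau,d}$ depends only on $\tau$ and $d$.  Under this law,
  $\Sigma^{-1}$ is a Wishart matrix with mean $\tau S^{-1}$.
\end{description}

\end{document}
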